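\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\hp}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Zeros of Eisenstein series of large level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeros of the Eisenstein series of level one lie on an arc of the unit circle, and similar results hold for many groups of small level. We show that large level produces the opposite behavior. The zeros of the newform Eisenstein series attached to primitive characters of conductors $q_1$ and $q_2$ become equidistributed on the modular surface as $q_2\to\infty$. This holds uniformly in the weight $k\ge2$, in $q_1$ and in the characters, and it answers a question of Brazelton and Jakicic. We finish with a family of weight one Eisenstein series whose zeros converge to the determinantal point process of the Bergman kernel.
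\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a subgroup of $\SL_2(\Z)$ whose image in $\mathrm{PSL}_2(\Z)$ has finite index $I$. A nonzero modular form of weight $k$ for $\Gamma$ has $kI/12$ zeros on the compactification of $\Gamma\backslash\hp$. This count gives no information about their position. Eisenstein series are the most explicit modular forms, and so they are the natural first case in which to look for it.

F.~Rankin and Swinnerton-Dyer \cite{RSD} proved that in the standard fundamental domain all zeros of the level one Eisenstein series lie on the unit circle. Their argument has been adapted to a number of groups of genus zero \cite{Hahn,MNS}. Garthwaite, Long, Swisher and Treneer \cite{GLST} placed at least $90\%$ of the zeros of certain odd weight Eisenstein series for $\Gamma(2)$ on one geodesic. They asked what happens for congruence subgroups whose fundamental domain is more complicated or whose genus is larger.

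For a fixed group and growing weight, a good deal is now known. Carrillo Santana, Cornelissen and Ringeling \cite{CCR} show that for every congruence subgroup, the zeros of a natural spanning set of Eisenstein series approach a finite union of geodesic segments. In contrast, the zeros of level one Hecke cusp forms equidistribute, by work of Rudnick \cite{Rud} and of Holowinsky and Soundararajan \cite{HS}.

Much less is known when the level grows. Mass equidistribution has been studied in this aspect, after projection to level one \cite{Nel,PY}, but the passage from mass to zeros requires the weight to tend to infinity. Brazelton and Jakicic \cite{BJ} located a portion of the zeros of newform Eisenstein series of large weight. They raised the question of whether the zeros equidistribute as the level becomes large.
\medskip

In Section \ref{sec:forms} we describe these series near a typical point of $\Gamma_0(N)\backslash\hp$. Let $\chi_1,\chi_2$ be primitive characters of conductors $q_1,q_2$ with $\chi_1\chi_2(-1)=(-1)^k$, and put $N=q_1q_2$. The newform Eisenstein series
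\begin{equation}\label{eq:def}
E_{\chi_1,\chi_2,k}(z)=\frac12\sum_{(c,d)=1}\frac{\chi_1(c)\chi_2(d)}{(cq_2z+d)^k}
\end{equation}
has weight $k$ and character $\chi_1\overline{\chi}_2$ on $\Gamma_0(N)$. When $k=2$ we assume $q_2>1$ and sum in order of increasing $c^2+d^2$, which agrees with Hecke's regularization. Up to a change of variable, the series of \cite{GLST} are the case $q_1=1$, $q_2=4$.

Let $Y=\SL_2(\Z)\backslash\hp$, with the probability measure $\vol=\frac3\pi y^{-2}dx\,dy$, and let $[z]$ denote the image of $z$ in $Y$. For a nonzero form $f$ of weight $k$ on $\Gamma$, possibly with a character, put
\[
\nu_f=\frac{12}{kI}\sum_{z\in\Gamma\backslash\hp}\frac{\operatorname{ord}_zf}{e_z}\,\delta_{[z]},
\]
where $e_z$ is the order of the stabilizer of $z$ modulo $\pm1$. This measure has mass at most $1$, the deficit coming from zeros at cusps. The zeros of a sequence of forms \emph{equidistribute} if $\nu_f\to\vol$ weakly. In Section \ref{sec:zeros} we prove our main result.

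\begin{theorem}\label{thm:main}
Let $(\chi_1,\chi_2,k)$ run through any sequence of triples as above with $k\ge2$ and $q_2\to\infty$. Then the zeros of $E_{\chi_1,\chi_2,k}$ equidistribute.
\end{theorem}

The weight may be fixed or may grow at any rate. Nothing is assumed about the size of $q_1$, the factorization of the level, or the orders of the characters. In particular, the proportion of zeros lying over any fixed finite union of geodesic segments tends to $0$, and so does the proportion at the cusps.

The hypothesis $q_2\to\infty$ cannot be replaced by $N\to\infty$.

\begin{proposition}\label{prop:sharp}
Let $k\ge3$, let $q_2=1$, and let $q_1=q$ be prime. The part of the standard fundamental domain with $y\ge2$ has measure $O_k(1/q)$ for $\nu_{E_{\chi_1,\chi_2,k}}$.
\end{proposition}

For prime level and fixed $k\ge3$, these two statements decide the question for every newform Eisenstein series.

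The proof of Theorem \ref{thm:main} runs as follows. Near a typical point, the series is approximated by boundedly many of its terms. Their coefficients behave like independent random variables. This goes back to Davenport and Erd\H{o}s \cite{DE}, and was used in a similar way for Fekete polynomials in \cite{KLM}. We must then show that the coefficients are independent of the position of the point in $Y$. For this we move along a horocycle, where the coefficients are random but the position has polynomial complexity. This is an instance of Furstenberg's disjointness of independent processes from systems of zero entropy \cite{Fur}. For prime moduli, quantitative estimates for the twisted Hecke orbits that arise are due to Fouvry, Kowalski and Michel \cite{FKM}. Finally, the valence formula lets us pass from the values of the series to its zeros without any assumption on the weight.
\medskip

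In Section \ref{sec:one} we turn to weight one, where no bounded set of terms dominates. For a prime $q$ and a subgroup $H\le\F_q^\times$ of odd order, let $\Gamma_H(q)$ consist of the matrices in $\Gamma_0(q)$ whose lower right entry reduces into $H$. Write $e(x)=e^{2\pi ix}$. The Eisenstein series
\[
G_H(z)=\pi\sum_{a\in H}\Big(\cot\frac{\pi a}q+4\sum_{m,n\ge1}\sin\Big(\frac{2\pi am}q\Big)e(mnz)\Big)
\]
has weight one on $\Gamma_H(q)$. For small $H$ we determine the full local statistics of its zeros.

\begin{theorem}\label{thm:one}
Suppose that $r=|H|$ is odd, $r\to\infty$, and $r\log r=o(\log q)$. Let $\gamma$ be uniformly distributed on $\Gamma_H(q)\backslash\SL_2(\Z)$. Then the zeros of $G_H|_1\gamma$ converge in distribution to the point process on $\hp$ whose correlation functions with respect to $dx\,dy$ are
\[
\det\Big(\frac{-1}{\pi(z_i-\overline z_j)^2}\Big)_{1\le i,j\le n}.
\]
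Moreover, the zeros of $G_H$ equidistribute.

Given any function $\varepsilon(q)\to0$, the condition $r\log r=o(\log q)$ may be replaced by $r\le q^{\varepsilon(q)}$ if $q$ avoids a certain set of primes with at most $x^{o(1)}$ elements up to $x$.
\end{theorem}

The limit is the process that Peres and Vir\'ag \cite{PV} identified as the zero set of a power series with independent Gaussian coefficients.

Several cases remain open. We do not treat the newforms of weight one, or subgroups $H$ whose size is a fixed power of $q$. We do not classify the limit measures for bounded $q_2$. Our method also does not apply to cuspidal newforms, for which we know no comparable short approximation.

\section{$\Gamma_0(N)$ and its Eisenstein series}\label{sec:forms}

Write $E=E_{\chi_1,\chi_2,k}$. Implied constants do not depend on $(\chi_1,\chi_2,k)$ unless indicated. We write $\Pb$ and $\Ex$ for probability and expectation, and $\ell$ always denotes a prime.

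\subsection{The expansion at a random point}

For a row vector $v=(c,d)$ put $v(\tau)=c\tau+d$. Let $V$ be a set of representatives for the primitive vectors of $\Z^2$ modulo $\pm1$. We identify $Y$ with the set of homothety classes of lattices in $\C$.

Choose $\tau$ in the standard fundamental domain $\mathcal F$ according to $\vol$, and put $y=\im\tau$. Independently, choose $\gamma\in\SL_2(\Z)$ uniformly from a set of representatives modulo $\Gamma(N)$. Let $\alpha,\beta$ be the columns of $\gamma^{-1}$, and put
\[
z=\gamma\tau/q_2,\qquad \epsilon_v=\chi_1(v\alpha)\chi_2(v\beta).
\]
Let $\rho_\ell\in\{0,1,2\}$ be the number of indices $i$ with $\ell\mid q_i$, and define
\begin{equation}\label{eq:F}
\delta=\prod_\ell\Big(1-\frac{\rho_\ell}{\ell+1}\Big),\qquad
\omega_v=\sqrt{\delta/y}\;v(\tau),\qquad
F=\sum_{v\in V}\epsilon_v\,\omega_v^{-k}.
\end{equation}
On $\mathcal F$ we have $|v|/2\le|v(\tau)|\le2y|v|$, so that
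\begin{equation}\label{eq:omega}
\frac{1}{2\sqrt y}\le\frac{|\omega_v|}{\sqrt\delta\,|v|}\le2\sqrt y.
\end{equation}

\begin{lemma}\label{lem:model}
The point $z$ is uniformly distributed on $\Gamma_0(N)\backslash\hp$, and
\[
|F|=(q_2\im z/\delta)^{k/2}\,|E(z)|.
\]
For $M\mid q_2$, the class of the lattice
\[
\Lambda_M=\{v(\tau):v\in\Z^2,\ v\beta\equiv0\bmod M\}
\]
has distribution $\vol$. The class of $\Lambda_{q_2}$ is $[z]$.
\end{lemma}

\begin{proof}
The map $z\mapsto q_2z$ conjugates $\Gamma_0(N)$ to the group of $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $q_2\mid b$ and $q_1\mid c$. This group contains $\Gamma(N)$, which gives the first claim.

The formula for $|F|$ follows on substituting $v=(c,d)\gamma$ in \eqref{eq:def}. For $k=2$ this replaces summation over discs by summation over ellipses. The value does not change, because $\chi_1(c)\chi_2(d)$ is periodic with mean zero (see the proof of \eqref{eq:large} below).

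The same substitution shows that $\Lambda_M$ is homothetic to $\Z\gamma\tau+M\Z$. Its class is therefore $[(q_2/M)z]$, the image of $z$ under a covering $\Gamma_0(N)\backslash\hp\to Y$.
\end{proof}

\subsection{The nonzero terms}

Call $v\in V$ \emph{active} if $\epsilon_v\ne0$. This means that for each $\ell$, the class of $v$ in $\PP^1(\F_\ell)$ avoids a certain set of $\rho_\ell$ points. These sets are uniformly random and independent for different $\ell$. Thus each $v$ is active with probability $\delta$. Since $\delta$ can be arbitrarily small, we need the following estimates.

\begin{lemma}\label{lem:sieve}
Let $R\ge1$ and $L=R/\sqrt\delta$.
\begin{enumerate}
\item For each integer $D\ge1$, the expected number of pairs of distinct active vectors with $|v|,|v'|\le L$ and $D\mid\det(v,v')$ is $O(R^4D^{-1/2})$.
\item The probability that no active $v$ satisfies $L\le|v|\le2L$ is $O(R^{-1/2})$.
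\end{enumerate}
Both bounds hold with absolute constants for any finitely supported choice of the $\rho_\ell\in\{0,1,2\}$.
\end{lemma}

\begin{proof}
For $v\in V$ and $n\neq0$, the solutions $v'$ of $\det(v,v')=n$ lie on a line with spacing $|v|$. Hence there are $O(\sum_{|v|\le L}L/|v|)=O(L^2)$ pairs of length at most $L$ with determinant $n$. Distinct vectors in $V$ of length at most $L$ satisfy $0<|\det(v,v')|\le L^2$. Therefore
\begin{equation}\label{eq:pairs}
\#\{(v,v')\in V^2:\ v\ne v',\ |v|,|v'|\le L,\ D\mid\det(v,v')\}\ll L^4/D.
\end{equation}

Put $b_\ell=\rho_\ell/(\ell+1-\rho_\ell)$. The probability that $v$ and $v'$ both survive at $\ell$, divided by the square of the probability for one vector, is $1+b_\ell$ if $\ell\mid\det(v,v')$ and $1-b_\ell/\ell$ otherwise. So, with $d$ running over squarefree integers,
\[
\Pb(v,v'\text{ active})=\delta^2\!\!\sum_{d\mid\det(v,v')}\!\!\lambda_d,\qquad
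\lambda_d=\prod_{\ell\mid d}b_\ell\Big(1+\frac1\ell\Big)\prod_{\ell\nmid d}\Big(1-\frac{b_\ell}\ell\Big).
\]
We have $0\le\lambda_d\le\prod_{\ell\mid d}(6/\ell)\ll d^{-3/4}$. Also $\sum_d\lambda_d/\sigma(d)=1$, where $\sigma$ is the sum of divisors. By \eqref{eq:pairs}, the expectation in (1) is
\[
\ll R^4\sum_d\frac{\lambda_d}{\operatorname{lcm}(d,D)}\le R^4\sum_d\frac{\lambda_d}{\sqrt{dD}}\ll R^4D^{-1/2}.
\]

For (2) we may assume that $R$ is large. Let $S=\{v\in V:L\le|v|\le2L\}$, and fix $v\in S$ and a squarefree $d$. The vectors $v'\in m\Z^2$ with $d\mid\det(v,v')$ form a lattice of covolume $m^2d/(d,m)$ whose shortest vector has length at least $m$. Its points in the annulus are therefore counted by area with error $O(L/m+1)$. Since
\[
\sum_{m\ge1}\frac{\mu(m)(d,m)}{m^2d}=\frac{6}{\pi^2\sigma(d)},
\]
M\"obius inversion shows that the proportion of $v'\in S$ with $d\mid\det(v,v')$ is $1/\sigma(d)+O(L^{-1}\log L)$.

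Use this for $d\le L$, and use \eqref{eq:pairs} for $d>L$. The number $X$ of active vectors in $S$ then satisfies
\[
\frac{\Ex X^2}{(\Ex X)^2}\le\frac1{\delta|S|}+\sum_d\frac{\lambda_d}{\sigma(d)}+O(L^{-3/4}\log L)=1+O(R^{-1/2}).
\]
Chebyshev's inequality gives (2).
\end{proof}

\section{Locating the zeros of $E_{\chi_1,\chi_2,k}(z)$}\label{sec:zeros}

We first reduce equidistribution of zeros to three statements about values. Put $\Phi_T(t)=\max(-T,\min(t,T))$. Functions on $Y$ are also regarded as functions on $\Gamma\backslash\hp$.

\begin{proposition}\label{prop:crit}
Let $f$ run through a sequence of nonzero modular forms with unitary characters, of varying weights $k$ and on varying groups $\Gamma$. For arbitrary real constants $c_f$, regard
\[
u(z)=\tfrac1k\log|f(z)|+\tfrac12\log\im z+c_f
\]
as a random variable on $\Gamma\backslash\hp$ with its normalized area. Suppose that along the sequence
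\begin{enumerate}
\item[(A)] $\Ex\,e^{u/2}$ is bounded;
\item[(B)] $\limsup\Pb(u\le-T)\ll T^{-3}$ for all large $T$;
\item[(C)] $\Ex[\Phi_T(u)\psi]\to0$ for each $T$ and each $\psi\in C_c(Y)$ of mean zero.
\end{enumerate}
Then the zeros of $f$ equidistribute.
\end{proposition}

\begin{proof}
Let $\Delta$ be the hyperbolic Laplacian. As a distribution, $\Delta u$ is $2\pi/k$ times the divisor of $f$, minus $\frac12$. Since $\Gamma\backslash\hp$ has area $\pi I/3$, every smooth compactly supported function $g$ on it satisfies
\begin{equation}\label{eq:PL}
\frac{12}{kI}\sum_z\frac{\operatorname{ord}_zf}{e_z}\,g(z)=\Ex\,g+2\,\Ex[u\,\Delta g].
\end{equation}
The hypotheses do not control the integral of $u$ where $u$ is very negative, so we remove that region.

Fix a large $T$. Put $A=\{u>-T\}$ and $\theta=\Pb(u\le-T)$, and let $A'$ be the set of points at distance less than $1$ from $A$. Let $\eta$ be the convolution of $1_A$ with a fixed smooth radial probability density supported in a disc of radius $\frac12$. Then $0\le\eta\le1$, and $\eta$ is supported in $A'$. The functions $1-\eta$, $|\nabla\eta|$ and $\Delta\eta$ have $L^2$ norm $O(\theta^{1/2})$.

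We claim that
\begin{equation}\label{eq:L2}
\Ex[u^21_{A'}]\ll T^2.
\end{equation}
On a hyperbolic disc $B(z,5)\subset\hp$, the function $u$ differs by at most $3$ from a subharmonic function. Let $u^*(z)=\max(0,\sup_{B(z,4)}u)$. The mean value inequality gives $e^{u^*(z)/2}\ll1+\int_{B(z,5)}e^{u/2}$, so $\Ex(u^*)^2\ll1$ by (A). If $B(z,1)$ meets $A'$, then $u>-T$ at some point of $B(z,2)$. By the Riesz decomposition and Harnack's inequality, a subharmonic function $s\le0$ on $B(z,4)$ satisfies $\|s\|_{L^2(B(z,1))}\ll|s(w)|$ for every $w\in B(z,2)$. Hence
\[
\int_{B(z,1)}u^21_{A'}\ll(T+u^*(z))^2
\]
for all $z$. Averaging over $z$ proves \eqref{eq:L2}.

Now let $\phi\ge0$ be smooth and compactly supported on $Y$, and apply \eqref{eq:PL} to $g=\phi\eta\le\phi$. By \eqref{eq:L2} and the Cauchy--Schwarz inequality,
\[
\int\phi\,d\nu_f\ge\Ex\,\phi+2\,\Ex[u1_{A'}\Delta\phi]-O_\phi(T\theta^{1/2}).
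\]
By \eqref{eq:L2} and (A), the difference $u1_{A'}-\Phi_T(u)$ has $L^1$ norm $O(T\theta^{1/2}+e^{-T/2})$. Applying (B), and (C) with $\psi=\Delta\phi$, we obtain
\[
\liminf\int\phi\,d\nu_f\ge\int\phi\,d\vol-O_\phi(T^{-1/2}).
\]
Thus every vague limit of $\nu_f$ is at least $\vol$. It has mass at most $1$, so it equals $\vol$.
\end{proof}

\subsection{Extraction of the main term}

Assume $q_2>1$. By Lemma \ref{lem:model} we may apply Proposition \ref{prop:crit} to $E$ with $u=\frac1k\log|F|$. For $R\ge1$ our main term is
\[
F_R=\sum_{v\in V,\ |v|\le R/\sqrt\delta}\epsilon_v\,\omega_v^{-k}.
\]
On average it has $O(R^2)$ nonzero terms. By \eqref{eq:omega},
\begin{equation}\label{eq:F1}
\Ex\big(|F_1|^{1/k}\mid\tau\big)\le\delta\sum_{|v|\le1/\sqrt\delta}|\omega_v|^{-1}\ll\sqrt y.
\end{equation}

We will twice use the following fact. If $\chi$ is primitive modulo $\ell^a$, where $a\ge2$, and $j=\lfloor a/2\rfloor$, then
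\begin{equation}\label{eq:lin}
\chi(1+\ell^{a-j}x)=e(\kappa x/\ell^j)\quad\text{for some $\kappa$ prime to $\ell$.}
\end{equation}
Indeed, the left side is an additive character of $x$ modulo $\ell^j$, and it is primitive because $\chi$ is.

\subsection{Bounding the error term}

\begin{lemma}\label{lem:error}
For $k\ge2$ and $R\ge1$,
\[
\Ex\big(|F-F_R|^{1/k}\mid\tau\big)\ll y\,(R^{-1/3}+N^{-1/40}).
\]
\end{lemma}

\begin{proof}
Fix $\tau$. If $k\ge3$, then $|F-F_R|^{3/k}\le\sum_{|v|>R/\sqrt\delta}|\epsilon_v||\omega_v|^{-3}$. By \eqref{eq:omega} the right side has expectation $O(y^{3/2}/R)$, which is enough.

Let $k=2$, and consider the dyadic sums
\[
S_L=\sum_{v\in V,\ L<|v|\le2L}\epsilon_v\,v(\tau)^{-2}.
\]
The function $\epsilon_v$ on $\Z^2$ has period $N$ and mean zero. Tiling by squares of side $N$ shows that the corresponding sum over all integer vectors is $O(\min(1,yN/L))$. M\"obius inversion gives
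\begin{equation}\label{eq:large}
S_L\ll\sum_{m\ge1}m^{-2}\min(1,yNm/L)\ll yNL^{-1}\log(2L).
\end{equation}

For smaller $L$ we estimate $\Ex\,\epsilon_v\overline{\epsilon_{v'}}$, which is a product of local factors. Let $\ell\mid N$, and let $\ell^a$ be the larger of the $\ell$-parts of $q_1$ and $q_2$. By symmetry suppose that it is the $\ell$-part of $q_2$, and let $\chi$ be the corresponding component of $\chi_2$. Given $\alpha$, we have $\beta\equiv\beta_0+t\alpha$ with $t$ uniform modulo $\ell^a$. So we must average $\chi(l(t))\overline\chi(l'(t))$, where $l,l'$ are linear polynomials with resultant $\pm\det(v,v')$.

If $a=1$ and $\ell\nmid\det(v,v')$, then $l/l'$ permutes $\PP^1(\F_\ell)$, and the average has modulus at most $1/\ell$. If $a\ge2$, shifting $t$ by multiples of $\ell^{a-\lfloor a/2\rfloor}$ and using \eqref{eq:lin} shows that the average vanishes unless $\ell^{\lfloor a/2\rfloor}\mid\det(v,v')$. With $N_0=\prod_{\ell\mid N}\ell^{\max(1,\lfloor a/2\rfloor)}\ge N^{1/6}$, we obtain
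\[
|\Ex\,\epsilon_v\overline{\epsilon_{v'}}|\le\gcd(\det(v,v'),N_0)/N_0.
\]
Applying \eqref{eq:pairs} to each divisor of $N_0$ gives
\begin{equation}\label{eq:small}
\Ex|S_L|^2\ll\delta L^{-2}+N^{-1/7}.
\end{equation}

Now $F-F_R=(y/\delta)\sum S_L$, summed over $L=2^iR/\sqrt\delta$ with $i\ge0$. Use \eqref{eq:small} for $L\le N^2$ and \eqref{eq:large} otherwise. Since $\delta\gg_\varepsilon N^{-\varepsilon}$, we find that $\Ex|F-F_R|\ll y^2(R^{-1}+N^{-1/20})$. The lemma follows.
\end{proof}

\subsection{The coefficients of the main term}\label{sub:coef}

Now take a sequence as in Theorem \ref{thm:main}. Let $Q=p^a$ be the largest prime power dividing $q_2$, so that $Q\to\infty$, and let $\chi$ be the component of $\chi_2$ modulo $Q$. It suffices to prove the theorem along some subsequence of any given subsequence. We may therefore assume that one of the following holds.

\emph{Case 1:} $p\to\infty$.

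\emph{Case 2:} $p$ is constant and $a\to\infty$.

\noindent We may also assume that the order of $\chi$ either equals a constant $r\ge2$ or tends to infinity. Accordingly, let $\mathcal C$ be the group of $r$th roots of unity or the unit circle.

In Case 1, let $\Omega$ be the set of columns in $(\Z/Q\Z)^2$ that are nonzero modulo $p$. In Case 2, let $\Omega$ be the set of those that reduce to a prescribed point of $\PP^1(\F_p)$. In this subsection and the next, $\beta$ is uniformly distributed on $\Omega$.

Fix $m$. Let $v_1,\dots,v_m$ be integer rows, nonzero modulo $p$, which vary with the sequence. We call them \emph{separated} if $\gcd(\det(v_i,v_j),Q)$ stays bounded for $i\ne j$. In Case 2 we require in addition that each $v_i\beta$ be a unit for $\beta\in\Omega$.

\begin{lemma}\label{lem:indep}
If $v_1,\dots,v_m$ are separated, then $(\chi(v_i\beta))_{i\le m}$ converges in distribution to Haar measure on $\mathcal C^m$.
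\end{lemma}

\begin{proof}
All the $v_i\beta$ are units with probability $1-o(1)$. Fix integers $e_i$ defining a nontrivial character of $\mathcal C^m$. We must show that $\Ex\prod_i\chi(v_i\beta)^{e_i}\to0$.

Multiplying $\beta$ by units shows that this mean vanishes unless $\chi^{\sum e_i}$ is trivial. So we may assume $\sum e_i=0$, after changing $e_1$ by a multiple of $r$ if $\mathcal C$ is finite. The product then depends only on the class of $\beta$ in $\PP^1(\Z/Q\Z)$. After a change of basis we may take $\beta=(b,1)^t$. In Case 1, $b$ is uniform modulo $Q$, at the cost of an error $O(1/p)$. In Case 2 it is uniform among the multiples of $p$. Write $v_i\beta=l_i(b)=s_ib+t_i$.

If $a=1$, the rational function $\prod l_i^{e_i}$ has order $e_i$ at $m$ distinct points of $\PP^1(\F_p)$, and some $e_i$ is not divisible by the order of $\chi$. Weil's bound shows that the mean is $O(mp^{-1/2})$.

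If $a\ge2$, put $j=\lfloor a/2\rfloor$ and shift $b$ by multiples of $p^{a-j}$. By \eqref{eq:lin}, only those $b$ contribute for which
\[
W(b):=\sum_ie_is_i\prod_{h\ne i}l_h(b)\equiv0\pmod{p^j}.
\]
At least two of the $e_i$ are nonzero. By separation, for one of these two indices the $p$-part of $s_i$ is bounded. For that index,
\[
s_i^{m-1}W(-t_i/s_i)=e_is_i\prod_{h\ne i}(s_it_h-s_ht_i)
\]
has bounded $p$-part, and hence so does the content of $W$. A polynomial of degree less than $m$ that is nonzero modulo $p$ vanishes modulo $p^n$ on a proportion $O_m(p^{-n/m})$ of residues. Since $p^j\to\infty$, the proportion of contributing $b$ tends to $0$.
\end{proof}

\subsection{Separating the coefficients from the position}

Let $\tau'$ vary with the sequence inside a compact subset of $\hp$, and put
\[
\Lambda(\beta)=\{w(\tau'):w\in\Z^2,\ w\beta\equiv0\bmod Q\}.
\]
We use the equidistribution of Hecke points (see \cite{COU}). It states that for $\psi\in C_c(Y)$, the sums
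\[
T_n\psi(\tau')=\sum_{cd=n}\ \sum_{b\bmod d}\psi\Big(\frac{c\tau'+b}d\Big)
\]
satisfy $T_n\psi/\sigma(n)\to\int\psi\,d\vol$ locally uniformly as $n\to\infty$. Since
\[
\sum_{b\bmod Q}\psi\Big(\frac{\tau'+b}Q\Big)=T_Q\psi(\tau')-T_{Q/p}\psi(p\tau'),
\]
the points $(\tau'+b)/Q$ equidistribute in both cases. In Case 1 the last term is trivially $O(Q/p)$. In Case 2 the points with $p\mid b$ also equidistribute, as we see on replacing $(\tau',Q)$ by $(\tau'/p,Q/p)$.

The class of $\Lambda((b,1)^t)$ is $[(\tau'-b)/Q]$. After a bounded change of basis in Case 2, we conclude that
\begin{equation}\label{eq:hecke}
\text{the distribution of $\Lambda(\beta)$ in $Y$ tends to $\vol$.}
\end{equation}

\begin{lemma}\label{lem:decouple}
Let $v_1,\dots,v_m$ be separated, let $K$ be continuous on $(\mathcal C\cup\{0\})^m$, and let $\psi\in C_c(Y)$ have mean zero. Then
\[
\Ex\big[K(\chi(v_1\beta),\dots,\chi(v_m\beta))\,\psi(\Lambda(\beta))\big]\to0.
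\]
\end{lemma}

\begin{proof}
We may pass to subsequences freely, and we assume that $\tau'$ converges.

We first find a unipotent $U\in\SL_2(\Z)$ that preserves $\Omega$ and such that, for every fixed $L$, the $mL$ rows $v_iU^l$ with $0\le l<L$ are separated. Consider the countably many sequences of rows given by the $v_ig$ with $g\in\SL_2(\Z)$ and by the constant primitive rows. By a diagonal argument, we may assume that for any two of them $\gcd(\det(v,v'),Q)$ is either bounded or tends to infinity. In the second case call them \emph{close}.

Closeness is an equivalence relation preserved by $\SL_2(\Z)$, and nonproportional constant rows are not close. Hence some constant primitive row $w$ is close to none of the $v_i$. Define $U_0$ by $vU_0=v+\det(v,w)w$. Then
\[
\det(v_i,v_iU_0^l)=l\det(v_i,w)^2,
\]
so $v_i$ is not close to $v_iU_0^l$ for $l\ne0$. For each $i,j$ there is consequently at most one $l$ such that $v_i$ is close to $v_jU_0^l$. We take $U=U_0^n$, where $n$ exceeds all these $|l|$ and is divisible by $p$ in Case 2.

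Put $K_l=K((\chi(v_iU^l\beta))_{i\le m})$. By Lemma \ref{lem:indep}, the variables $K_0,\dots,K_{L-1}$ converge jointly to independent variables with a common mean $\overline K$. On the other hand,
\[
\Lambda(U^l\beta)=A^l\Lambda(\beta),
\]
where $A$ is the real linear map of $\C$ that sends $x(\tau')$ to $(xU^{-1})(\tau')$ for $x\in\R^2$. This map is unipotent, so $\|A^{\pm l}\|\ll L$ for $0\le l<L$.

Fix $\varepsilon>0$ and rescale all lattices to have covolume one. By \eqref{eq:hecke}, there is a compact set of such lattices that contains $\Lambda(\beta)$ with probability at least $1-\varepsilon$. The space of these lattices has dimension three. So for any $c>0$ the compact set is covered by $J=O_{\varepsilon,c}(L^6)$ sets
\[
\{g\Lambda^{(j)}:\ g\in\SL_2(\R),\ \|g-1\|\le cL^{-2}\},\qquad 1\le j\le J.
\]
For such $g$ we have $\|A^lgA^{-l}-1\|\ll c$. If $c$ is small in terms of $\varepsilon$, it follows that $|\psi(A^lg\Lambda^{(j)})-\psi(A^l\Lambda^{(j)})|\le\varepsilon$ for $0\le l<L$. Since $U$ preserves $\Omega$,
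\begin{align*}
\big|\Ex[(K_0-\overline K)\psi(\Lambda(\beta))]\big|
&=\Big|\Ex\,\frac1L\sum_{l<L}(K_l-\overline K)\,\psi(A^l\Lambda(\beta))\Big|\\
&\le\Ex\max_{j\le J}\Big|\frac1L\sum_{l<L}(K_l-\overline K)\,\psi(A^l\Lambda^{(j)})\Big|+O(\varepsilon).
\end{align*}
In the limit, each of these $J$ expressions is an average of $L$ independent bounded variables of mean zero. By Hoeffding's inequality their maximum has expectation $O(\sqrt{\log(2J)/L})$. Let $L\to\infty$ and then $\varepsilon\to0$. Finally, $\Ex\,\psi(\Lambda(\beta))\to0$ by \eqref{eq:hecke}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We return to the random variables of Section \ref{sec:forms}, along the subsequence chosen in Section \ref{sub:coef}. We verify the three hypotheses of Proposition \ref{prop:crit}.

By \eqref{eq:F1} and Lemma \ref{lem:error}, we have $\Ex(e^u\mid\tau)\ll y$. Hence $\Ex\,e^{u/2}\ll\Ex\,y^{1/2}\ll1$, which is (A).

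\medskip\noindent\emph{Conditioning.}
For (B) and (C) we condition on the data $\mathcal G$ consisting of $\tau$, of $\alpha$ modulo $N$, of $\beta$ modulo the prime-to-$p$ part of $N$, and in Case 2 of the class of $\beta$ in $\PP^1(\F_p)$. Given $\mathcal G$, both $|F_R|$ and $[z]$ depend only on the class of $\beta$ in $\PP^1(\Z/Q\Z)$. Given $\alpha$, this class is uniform among those that differ from the class of $\alpha$ modulo $p$. So we may treat $\beta$ modulo $Q$ as uniform on a set $\Omega$ as above. This is exact in Case 2, and it costs $O(1/p)$ in Case 1.

Write $\epsilon_v=\epsilon_v'\chi(v\beta)$, where $\epsilon'_v$ is the product of the remaining character values and is determined by $\mathcal G$. Call $v$ \emph{eligible} if $\epsilon_v'\ne0$ and, in Case 2, $p\nmid v\beta$. Eligibility is determined by $\mathcal G$, and active vectors are eligible. If $v_1,\dots,v_m$ are the eligible vectors of length at most $R/\sqrt\delta$, then
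\begin{equation}\label{eq:FR}
F_R=\sum_{i=1}^mc_i\,\chi(v_i\beta),\qquad|c_i|=|\omega_{v_i}|^{-k},
\end{equation}
and the $c_i$ are determined by $\mathcal G$.

Let $M=q_2/Q$. Choose a matrix $B$ of determinant $M$ whose rows form a basis of $\{v:v\beta\equiv0\bmod M\}$ and for which $\tau'=B\tau$ lies in $\mathcal F$. It too is determined by $\mathcal G$. For $D\ge1$ let $\mathcal E(R,D)$ be the event that
\[
m\le D,\qquad\im\tau'\le D,\qquad\gcd(\det(v_i,v_j),Q)\le D\quad(i\ne j).
\]
Eligible vectors survive at all primes other than $p$. Replacing $\rho_p$ by $0$ changes $\delta$ by a factor at most $3$. So $\Ex\,m\ll R^2$, and Lemma \ref{lem:sieve}(1) applies to the $v_i$, with modulus the least power of $p$ exceeding $D$. By Lemma \ref{lem:model}, $\tau'$ has distribution $\vol$. Therefore
\begin{equation}\label{eq:good}
\Pb(\mathcal E(R,D))\ge1-O(R^4D^{-1/2}).
\end{equation}

To bound a conditional expectation uniformly on $\mathcal E(R,D)$, it suffices to do so along an arbitrary sequence of values of $\mathcal G$ in this event, and we may pass to subsequences. We may thus assume that $m$ is constant, and then $v_1,\dots,v_m$ are separated.

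Suppose for a moment that $\mathcal C$ is the circle and $m\ge1$. Put $c=\max|c_i|$. We may assume that each $c_i/c$ converges. A uniform point of the unit circle lies in a given disc of radius $\eta$ with probability at most $\eta$. So Lemma \ref{lem:indep} gives, uniformly on $\mathcal E(R,D)$,
\begin{equation}\label{eq:ball}
\Pb(|F_R|\le\eta c\mid\mathcal G)\le\eta+o(1)\qquad\text{for each fixed }\eta>0.
\end{equation}

\medskip\noindent\emph{Proof of} (B).
Let $T$ be large, and put $J=\lceil3\log_2T\rceil$. By Lemma \ref{lem:sieve}(2), outside an event of probability $O(T^{-3})$ we have $y\le T^3$, and there are eligible vectors $w_1,\dots,w_J$ with
\[
T^{8j}\le\sqrt\delta\,|w_j|\le2T^{8j}.
\]
These conditions are determined by $\mathcal G$. By \eqref{eq:omega} they imply
\begin{equation}\label{eq:lac}
|\omega_{w_{j+1}}|\ge\tfrac18T^5|\omega_{w_j}|,\qquad|\omega_{w_j}|\le e^{T/2}.
\end{equation}
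By Lemma \ref{lem:error}, we can fix $R\ge2T^{8J}$ so that $|F-F_R|\le e^{-kT}$ outside an event of probability $T^{-3}+o(1)$. Then fix $D$ so that $\mathcal E(R,D)$ fails with probability at most $T^{-3}$. Outside all these exceptional events, $u\le-T$ implies $|F_R|\le2e^{-kT}$. It remains to show that on $\mathcal E(R,D)$, when \eqref{eq:lac} holds,
\begin{equation}\label{eq:goal}
\Pb\big(|F_R|\le2e^{-kT}\mid\mathcal G\big)\le T^{-3}+o(1).
\end{equation}

If $\mathcal C$ is the circle, this follows from \eqref{eq:ball} with $\eta=2e^{-T}$, since $c\ge e^{-kT/2}$ and $k\ge2$.

Suppose instead that $\mathcal C$ has finite order $r$. The convergence in Lemma \ref{lem:indep} is then in total variation, so we may treat the $\chi(v_i\beta)$ as independent and uniform on $\mathcal C$. Fix all of them except those attached to $w_1,\dots,w_J$. Consider two choices of the remaining values that first differ at $w_j$. By \eqref{eq:lac}, if $T$ is large in terms of $r$, the resulting values of $F_R$ differ by at least
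\[
\frac4r|\omega_{w_j}|^{-k}-2\sum_{i>j}|\omega_{w_i}|^{-k}\ge\frac2re^{-kT/2}>4e^{-kT}.
\]
So at most one of the $r^J\ge T^3$ choices gives $|F_R|\le2e^{-kT}$. This proves \eqref{eq:goal}, and hence (B).

\medskip\noindent\emph{Proof of} (C).
The function $x\mapsto\Phi_T(\log x)$ is bounded and Lipschitz on $[0,\infty)$, and
\[
\big||F|^{1/k}-|F_R|^{1/k}\big|\le|F-F_R|^{1/k}.
\]
By Lemma \ref{lem:error} and \eqref{eq:good}, it suffices to show that for fixed $R$ and $D$, uniformly on $\mathcal E(R,D)$,
\begin{equation}\label{eq:C}
\Ex\big[\Phi_T(\tfrac1k\log|F_R|)\,\psi([z])\mid\mathcal G\big]\to0.
\end{equation}

The matrix $B$ is invertible modulo $Q$. Put $\beta'=B\beta$, and choose rows $v_i'\equiv v_iB^{-1}\bmod Q$. Then $\beta'$ is uniform on $B\Omega$, which is a set of the same kind as $\Omega$. The $v_i'$ are separated, and $v_i'\beta'\equiv v_i\beta\bmod Q$. By Lemma \ref{lem:model}, $[z]$ is the class of $\Lambda(\beta')$. By \eqref{eq:FR}, the left side of \eqref{eq:C} therefore has the form treated in Lemma \ref{lem:decouple}, with
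\[
K(\xi)=\Phi_T\Big(\frac1k\log\Big|\sum_ic_i\xi_i\Big|\Big).
\]

The function $K$ varies with the sequence. If $\mathcal C$ is finite or $m=0$, its domain is finite, so it converges along a subsequence and the lemma applies. Otherwise, replace $|\sum c_i\xi_i|$ by $\max(|\sum c_i\xi_i|,\eta c)$. By \eqref{eq:ball} this changes \eqref{eq:C} by $O_{T,\psi}(\eta)+o(1)$. The modified functions are uniformly bounded and uniformly Lipschitz. A subsequence of them converges uniformly, and the lemma again applies. Letting $\eta\to0$ proves (C), and with it Theorem \ref{thm:main}. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Here $(E|_k\gamma)(\tau)=\sum_{v\in V}\chi_1(v\alpha)v(\tau)^{-k}$. If $\gamma\notin\Gamma_0(q)$, the term $v=(0,1)$ has modulus $1$. For $y\ge2$ the other terms contribute at most
\[
\sum_{c\ge1}\sum_{d\in\Z}|c\tau+d|^{-3}\le\sum_{c\ge1}\Big(\frac1{(cy)^3}+\frac2{(cy)^2}\Big)\le\frac{\zeta(3)}8+\frac{\zeta(2)}2<1.
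\]
So $q$ of the $q+1$ cosets contribute no zeros with $y\ge2$.

The remaining coset gives $E$ itself, which is a nonzero multiple of
\[
\sum_{n\ge1}\sum_{d\mid n}\chi_1(n/d)d^{k-1}e(n\tau).
\]
The first coefficient is $1$ and the $n$th has modulus at most $n^k$. By Jensen's formula this series has $O_k(1)$ zeros in $\mathcal F$ with $y\ge2$. \qed

\section{Zeros of Eisenstein series and determinantal processes}\label{sec:one}

Let $\zeta(w;z)$ be the Weierstrass zeta function of $\Z z+\Z$, with quasi-periods $\eta_z$ and $\eta_1$. For $P=(P_1,P_2)\in\R^2\setminus\Z^2$ put
\[
Z(P;z)=\zeta(P(z);z)-P_1\eta_z-P_2\eta_1.
\]
This function is holomorphic in $z$, and it is odd and $\Z^2$-periodic in $P$. It satisfies $Z(P;\cdot)|_1\gamma=Z(P\gamma;\cdot)$, and for rational $P$ it is Hecke's Eisenstein series of weight one \cite{Hec}. It is smooth in $P$ away from $\Z^2$, and $Z(P;z)-1/P(z)$ is smooth near $P=0$.

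The Fourier expansion of $\zeta$ gives $G_H=\sum_{a\in H}Z((0,a/q);\cdot)$. So for random $\gamma$,
\begin{equation}\label{eq:GH}
(G_H|_1\gamma)(z)=\sum_{a\in H}Z(aP;z),
\end{equation}
where $P$ is a uniformly random nonzero $q$-torsion point of $\mathbb T=\R^2/\Z^2$.

We compare the points $aP$ with a model in characteristic zero, as is done for Gaussian periods in \cite{DGL,KU}. Let $\boldsymbol\mu_r\subset\C$ be the group of $r$th roots of unity. Reduction modulo a prime of $\Z[\boldsymbol\mu_r]$ above $q$ identifies $\boldsymbol\mu_r$ with $H$. Write $\tilde a$ for the lift of $a\in H$. Call $H$ \emph{$m$-faithful} if, for all $a_i\in H$ and all integers $|c_i|\le r$,
\[
c_1a_1+\dots+c_ma_m\equiv0\pmod q\quad\Longrightarrow\quad c_1\tilde a_1+\dots+c_m\tilde a_m=0.
\]

\begin{lemma}\label{lem:faithful}
Under either hypothesis of Theorem \ref{thm:one}, for each fixed $m$ the group $H$ is eventually $m$-faithful.
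\end{lemma}

\begin{proof}
If the implication fails, then $q$ divides the norm of $\sum c_i\tilde a_i$, which is a nonzero integer of size at most $(mr)^r$. This is eventually impossible when $r\log r=o(\log q)$.

For the second hypothesis, note that the number of primes dividing such a norm for some $r\le R$ is at most
\[
\sum_{r\le R}(3r^2)^m\,r\log_2(mr)\ll_mR^{2m+3}.
\]
On a dyadic range $X<q\le2X$ we may take $R=X^{o(1)}$. Let $m=m(X)$ tend to infinity so slowly that this bound is $X^{o(1)}$, and exclude the corresponding primes in each range.
\end{proof}

\begin{theorem}\label{thm:gauss}
Under the hypotheses of Theorem \ref{thm:one}, the random holomorphic function $(2\pi r\log r)^{-1/2}\,G_H|_1\gamma$ converges in distribution, for the topology of locally uniform convergence, to the centered Gaussian analytic function $\mathbf g$ with
\[
\Ex\,\mathbf g(z)\overline{\mathbf g(w)}=\frac i{z-\overline w},\qquad\Ex\,\mathbf g(z)\mathbf g(w)=0.
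\]
\end{theorem}

\begin{proof}
All estimates are locally uniform in the points of $\hp$ involved. Let $\|P\|$ be the distance from $P$ to $\Z^2$, and put $T=\sqrt r$. Let $\kappa$ be a smooth function on $[0,\infty)$ that equals $1$ near $0$ and is supported in $[0,1]$. Put
\[
Z_T(P;z)=(1-\kappa(T\|P\|))Z(P;z).
\]
The mean of $|Z-Z_T|$ over the nonzero $q$-torsion points is
\[
\ll q^{-2}\sum_{x\in\Z^2,\ 0<|x|\le q/T}q/|x|\ll1/T.
\]
So replacing $Z$ by $Z_T$ in \eqref{eq:GH} causes an error $O(\sqrt r)$ in $L^1$, which is negligible after normalization.

In polar coordinates we find that
\[
\int_{\mathbb T}Z_T(P;z)\overline{Z_T(P;w)}\,dP=2\log T\int_\R\frac{dt}{(z+t)(\overline w+t)}+O(1)=\frac{2\pi i\log r}{z-\overline w}+O(1).
\]
Without the conjugation, both poles of the integrand in $t$ lie in the lower half-plane, and the result is $O(1)$.

Now let $h=\operatorname{Re}\sum_jb_jZ_T(\cdot\,;z_j)$, for finitely many fixed $b_j\in\C$ and $z_j\in\hp$. This function has mean zero and is $O(T)$. Its Fourier coefficients satisfy $\widehat h(\xi)\ll_sT(T/|\xi|)^s$ for every $s$. We compute the $m$th moment of $\sum_{a\in H}h(aP)$ for a fixed $m$. Including the point $P=0$ changes it only by a factor $1-q^{-2}$.

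Expand in Fourier series. Since $T=\sqrt r$, frequencies larger than $r$ contribute $O(r^{-A})$ for every $A$. A term with remaining frequencies $\xi_1,\dots,\xi_m\in\Z^2$ survives the average over $P$ exactly when $\sum a_i\xi_i\equiv0\bmod q$. By Lemma \ref{lem:faithful}, this is equivalent to $\sum\tilde a_i\xi_i=0$. So, up to a negligible error, we obtain the $m$th moment of
\[
S=\sum_{x\in\boldsymbol\mu_r}h(\Theta(x)),
\]
where $\Theta$ is a Haar random additive homomorphism $\Z[\boldsymbol\mu_r]\to\mathbb T$.

We use the following theorem of Mann \cite{Mann}. If a rational linear combination of at most $m$ roots of unity, with nonzero coefficients, vanishes and no proper subsum does, then the ratios of these roots have order dividing $m!$. Partition $\boldsymbol\mu_r$ into cosets $C$ of $\boldsymbol\mu_r\cap\boldsymbol\mu_{m!}$. Any relation among $m$ elements of $\boldsymbol\mu_r$ then splits into relations within cosets. Hence, among any $m$ of the variables $\Theta(x)$, the families belonging to different cosets are independent.

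It follows that $S$ has the same $m$th moment as a sum of independent copies of the variables $S_C=\sum_{x\in C}h(\Theta(x))$. These have mean zero and are $O_m(\sqrt r)=o(\sqrt{r\log r})$. Since $r$ is odd, distinct elements of $\boldsymbol\mu_r$ are linearly independent over $\mathbb Q$ in pairs, so the variances of the $S_C$ add up to $r\int_{\mathbb T}h^2$. For a sum of independent centered variables with bounded total variance and uniformly vanishing size, all cumulants of order at least three tend to $0$. Thus the $m$th moment of $S/\sqrt{2\pi r\log r}$ tends to that of $\operatorname{Re}\sum b_j\mathbf g(z_j)$.

This proves convergence of the finite dimensional distributions. The case $m=2$ also gives $\Ex|(G_H|_1\gamma)(z)|\ll\sqrt{r\log r}$ locally uniformly. Tightness then follows from the mean value inequality and Montel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
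Comparing covariances shows that $\mathbf g(z)$ has the same law as
\[
\frac{\sqrt2}{z+i}\sum_{n\ge0}a_n\Big(\frac{z-i}{z+i}\Big)^n,
\]
where the $a_n$ are independent standard complex Gaussians. Peres and Vir\'ag \cite{PV} proved that the zeros of $\sum a_nw^n$ in the unit disc form the determinantal process with the Bergman kernel $\pi^{-1}(1-w\overline{w'})^{-2}$. The Bergman kernel of $\hp$ is $-\pi^{-1}(z-\overline{z'})^{-2}$. So the first assertion follows from Theorem \ref{thm:gauss} and Hurwitz's theorem.

The expected zero measure of $G_H|_1\gamma$ is the lift to $\hp$ of $\frac1{12}\nu_{G_H}$. The limit process has intensity $dx\,dy/(4\pi y^2)$, which is the lift of $\frac1{12}\vol$. By Fatou's lemma, every vague limit of $\nu_{G_H}$ is at least $\vol$. It has mass at most $1$, so it equals $\vol$.
\end{proof}

\end{document}
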